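\documentclass[aps,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\vs}{\varsigma}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Two-leg intervals and the solution space of the multi-leg null-state equations for all $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlation functions of multi-leg boundary operators in conformal field theory (CFT) obey a system of null-state partial differential equations (PDEs) and three Ward identities. For $2N$ one-leg operators and $\kappa\in(0,8)$, Flores and Kleban proved that a solution with power-law growth is zero if $(x_2,x_3),\ldots,(x_{2N-1},x_{2N})$ are all two-leg intervals. We decide this statement for every nonzero complex $\kappa$, with no growth assumption. It fails exactly when $\kappa=4(N+1)$ or $\kappa=-4(N+1)/m$ with $m$ a positive integer coprime to $N+1$, and then the counterexample is unique up to scale.

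We also determine the dimension of the solution space for arbitrary leg numbers, that is, for the Benoit--Saint-Aubin system, again for every $\kappa\neq0$. It is the number of $\mathfrak{sl}_2$ invariants in a tensor product, plus a Verlinde number if $\kappa\in\{6,8,10,\ldots\}$. For $2N$ one-leg operators, it always equals the $N$th Catalan number. Finally, if $\kappa$ is not a negative rational number, then we identify the solutions having any prescribed set of two-leg intervals with the solutions of a fused system.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article sharpens the main result of \cite{fk2} and extends the dimension count that rests on it. We begin with the system of PDEs and with what is known about its solutions. The system comes from CFT \cite{bpz} and from multiple Schramm--L\"owner evolution \cite{dub1}.

Throughout, $\kappa$ is a nonzero complex number, and
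\be\label{theta}a:=\frac4\kappa,\qquad\theta_s:=\frac{s(2s+4-\kappa)}{2\kappa}=\frac{as(s+2)}4-\frac s2,\qquad\Omega_0^M:=\{\bx\in\mathbb{R}^M\,|\,x_1<\cdots<x_M\}.\ee
We fix a list $\vs=(s_1,\ldots,s_M)$ of nonnegative integers, with sum $|\vs|$, and we place an $s_j$-leg operator, of weight $\theta_{s_j}$, at $x_j$. We let
\be\label{Ldef}\mathcal{L}^{(j)}_{-1}:=\partial_j,\qquad\mathcal{L}^{(j)}_{-m}:=\sum_{k\neq j}\left(\frac{(m-1)\theta_{s_k}}{(x_k-x_j)^m}-\frac{\partial_k}{(x_k-x_j)^{m-1}}\right),\quad m\geq2.\ee
The null-state PDEs are $\mathcal{D}_jF=0$ for $j\in\{1,\ldots,M\}$, where $\mathcal{D}_j$ is the Benoit--Saint-Aubin operator \cite{bsa}
\be\label{bsa}\mathcal{D}_j:=\sum_{r\geq1}\;\sum_{\substack{n_1+\cdots+n_r=s_j+1\\ n_1,\ldots,n_r\geq1}}\frac{(-a)^{s_j+1-r}\,(s_j!)^2}{\prod_{u=1}^{r-1}(n_1+\cdots+n_u)(n_{u+1}+\cdots+n_r)}\,\mathcal{L}^{(j)}_{-n_1}\cdots\mathcal{L}^{(j)}_{-n_r}.\ee
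The conformal Ward identities are
\be\label{ward}W_mF=0,\qquad W_m:=\sum_{k=1}^M\big(x_k^m\partial_k+m\theta_{s_k}x_k^{m-1}\big),\qquad m\in\{0,1,2\}.\ee
We let $\mathcal{B}_\vs$ be the space of all complex-valued distributions on $\Omega_0^M$ that solve the null-state PDEs, and we let $\mathcal{S}_\vs\subset\mathcal{B}_\vs$ be the subspace on which (\ref{ward}) holds. (For real $\kappa$, the real solutions have the same dimension.) We write $1^n$ for a list of $n$ ones and set $\mathcal{S}_N:=\mathcal{S}_{(1^{2N})}$. For this list, $\mathcal{D}_j=\partial_j^2-a\mathcal{L}^{(j)}_{-2}$, and we recover the system of \cite{fk2}.

Flores and Kleban take $\kappa\in(0,8)$ and consider those $F\in\mathcal{S}_N$ that obey a bound
\be\label{powerlaw}|F(\bx)|\leq C\prod_{i<j}\max\big\{x_j-x_i,\,(x_j-x_i)^{-1}\big\}^{p}\ee
for some $C,p>0$. They call $(x_j,x_{j+1})$ a two-leg interval of $F$ if
\be\label{fklim}\lim_{x_{j+1}\downarrow x_j}(x_{j+1}-x_j)^{2\theta_1}F(\bx)=0.\ee
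The main result of \cite{fk2} is that $F=0$ if $N>1$ and all of $(x_2,x_3),\ldots,(x_{2N-1},x_{2N})$ are two-leg intervals. Together with \cite{fk1,fk3}, this shows that the solutions obeying (\ref{powerlaw}) form a space whose dimension is the Catalan number $C_N$.

The strongest later results that we know are those of Chen, Huang, and Wu \cite{chw}, who treat one-leg operators. They show that (\ref{powerlaw}) is automatic for $\kappa\in(0,8)$ and that $\dim\mathcal{S}_N=C_N$ for $\kappa\in(0,8]$. They also point out that their classification by the first two Ward identities persists for real $\kappa$ outside a finite set of coincidences. For $2N$ points, this set consists of multiples of four, of which they settle $\kappa=8$. For higher leg numbers and irrational $\kappa$, solutions are constructed in \cite{kp,pel}, and Koshida and Kyt\"ol\"a \cite{kk} deduce the lower bound on the dimension that the generic fusion rules \cite{fz} suggest. We know of no determination of $\dim\mathcal{S}_\vs$ for general $\vs$ and $\kappa$.

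We have three goals:
\begin{enumerate}
\item Find all $\kappa\neq0$ for which the vanishing result of \cite{fk2} holds.
\item Find $\dim\mathcal{S}_\vs$ for all $\kappa\neq0$ and all $\vs$.
\item Describe the elements of $\mathcal{S}_N$ that have an arbitrary prescribed set of two-leg intervals.
\end{enumerate}

\subsection{Methodology}\label{method}

The CFT picture behind \cite{fk2} is that collapsing the two-leg intervals leaves a two-point function of operators with weights $\theta_1$ and $\theta_{2N-1}$, which vanishes because these weights differ. Outside $(0,8)$ they need not differ, since
\be\label{diff}\theta_t-\theta_s=\frac{(t-s)(t+s-s^*)}\kappa,\qquad s^*:=\frac\kappa2-2.\ee
Every exceptional positive $\kappa$ in this article arises from such a coincidence of weights.

Condition (\ref{fklim}) isolates the two-leg channel only when that channel is subleading, so we first state the definition in a form that makes sense for all $\kappa$. We let
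\be\label{Delta}\Delta_\vs(\bx):=\prod_{j<k}(x_k-x_j)^{2s_js_k/\kappa},\qquad G:=F/\Delta_\vs.\ee
The $j$th \emph{wall} is the set $\{x_1<\cdots<x_j=x_{j+1}<\cdots<x_M\}$.

\begin{defn}\label{twolegdefn}For $F\in\mathcal{B}_{(1^n)}$, we call $(x_j,x_{j+1})$ a \emph{two-leg interval} of $F$ if $G$ extends analytically to a neighborhood of some point of the $j$th wall and the extension is symmetric in $x_j$ and $x_{j+1}$.\end{defn}

For $\kappa\in(0,8)$, this is equivalent to (\ref{fklim}) by lemma \ref{oldlem} below. Our first result achieves goal 1.

\begin{theorem}\label{vanishing}Suppose that $\kappa\in\mathbb{C}\setminus\{0\}$ and $N>1$. The space of all $F\in\mathcal{S}_N$ for which $(x_2,x_3),\ldots,(x_{2N-1},x_{2N})$ are two-leg intervals is one-dimensional if
\be\label{exceptional}\kappa=4(N+1)\qquad\text{or}\qquad\kappa=-\frac{4(N+1)}m,\quad m\in\mathbb{Z}^+,\quad\gcd(m,N+1)=1,\ee
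and it is zero otherwise. For $\kappa=4(N+1)$, it is spanned by $\prod_{j<k}(x_k-x_j)^{2/\kappa}$.\end{theorem}

For goal 2, we need two families of integers. We define polynomials $U_s(X)$ by $U_{-1}=0$, $U_0=1$, and $XU_s=U_{s+1}+U_{s-1}$, and we write
\be\label{mult}U_{s_1}\cdots U_{s_M}=\sum_{t\geq0}m_t(\vs)\,U_t.\ee
Thus $m_t(\vs)$ is the multiplicity of spin $t/2$ in the tensor product of the spins $s_j/2$, and $m_0(1^{2N})=C_N$. For $\ell\geq2$, the ring $\mathbb{Z}[X]/(U_{\ell-1})$ has the basis $U_0,\ldots,U_{\ell-2}$. If every $s_j$ lies in $\{0,\ldots,\ell-2\}$, then we let $v_\ell(\vs)$ be the coefficient of $U_0$ in $U_{s_1}\cdots U_{s_M}$ in this ring, which is the $\mathfrak{sl}_2$ Verlinde number at level $\ell-2$ \cite{ver}. For any other list of integers, we set $v_\ell(\vs):=0$.

\begin{theorem}\label{dimension}Suppose that $\kappa\in\mathbb{C}\setminus\{0\}$. Then every $F\in\mathcal{S}_\vs$ is analytic and obeys (\ref{powerlaw}), and $\dim\mathcal{S}_\vs$ does not depend on the order of the entries of $\vs$. If $s_1$ is a largest entry, then
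\be\label{dimformula}\dim\mathcal{S}_\vs=m_0(\vs)+\begin{cases}v_\ell(s^*-s_1,s_2,\ldots,s_M),&\kappa\in\{6,8,10,\ldots\},\\ 0,&\text{otherwise},\end{cases}\ee
where $\ell$ is the numerator of $\kappa/4$ in lowest terms. In particular, $\dim\mathcal{S}_N=C_N$ for every $\kappa\neq0$.\end{theorem}

For example, if $\kappa\in(0,8)$, then $\dim\mathcal{S}_\vs=m_0(\vs)$ with one exception: for $\kappa=6$, all $s_j\leq1$, and $|\vs|$ odd, $\mathcal{S}_\vs$ consists of the constants.

For goal 3, we note that a set $I\subset\{1,\ldots,n-1\}$ partitions $\{1,\ldots,n\}$ into \emph{blocks} of consecutive indices, with $j$ and $j+1$ in the same block if and only if $j\in I$. The \emph{stratum} of $I$ is the set of real points at which each block has collapsed to a single point, these points being distinct and in increasing order.

\begin{theorem}\label{patterns}Suppose that $\kappa\in\mathbb{C}\setminus\{0\}$ is not a negative rational number. Let $I\subset\{1,\ldots,2N-1\}$ have the list of block sizes $\hat\vs$, and let $\mathcal{S}_N^I$ be the space of all $F\in\mathcal{S}_N$ for which $(x_j,x_{j+1})$ is a two-leg interval whenever $j\in I$. Then the map $F\mapsto\Delta_{\hat\vs}\,G|_{\rm stratum}$ is an isomorphism from $\mathcal{S}_N^I$ onto $\mathcal{S}_{\hat\vs}$. If also $\kappa\notin\{8,12,16,\ldots\}$, then $\mathcal{S}_N^I=\{0\}$ if and only if $I$ contains $N$ consecutive integers.\end{theorem}

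Our proofs replace the analytic estimates of \cite{fk2} with linear algebra. We show that the null-state PDEs are equivalent, for every $\kappa\neq0$, to a Knizhnik--Zamolodchikov (KZ) system \cite{kz} with a constant nilpotent term, of the type studied in \cite{fmtv}. The first two Ward identities then become a triangular linear system. For one-leg operators, both steps are due to \cite{chw}, which builds on \cite{hw}. That KZ equations reduce to Benoit--Saint-Aubin equations goes back to Ganchev and Petkova \cite{gp}, and our computation arrives at the matrix form of the null vector found in \cite{bdiz}.

The main new step handles the coincidences (\ref{diff}), where the third Ward identity is a real constraint. We do not compute its rank directly. Instead, we show that the excess $\dim\mathcal{S}_\vs-m_0(\vs)$ obeys a fusion recursion, and we find the boundary conditions for this recursion by sending one point to infinity. The recursion and its boundary conditions determine the excess.

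\subsection{Organization}

Section \ref{firstorder} derives the first-order system, and section \ref{wardsec} analyzes the Ward identities. Section \ref{collapse} treats the collapse of one or several intervals. In section \ref{proofs}, we prove theorems \ref{dimension}, \ref{patterns}, and \ref{vanishing}, in this order. Apart from textbook material, we use two published results: the singular vector property of (\ref{bsa}) in lemma \ref{Wlem}, and Dunkl's classification of singular polynomials for negative rational $\kappa$ in theorem \ref{vanishing}.

\section{Preliminary results}\label{prelim}

\subsection{A first-order system}\label{firstorder}

We let $V_s$ be the space of polynomials in $y$ of degree at most $s$. It is an irreducible $\mathfrak{sl}_2$ module under
\be e=\partial_y,\qquad f=sy-y^2\partial_y,\qquad h=s-2y\partial_y,\ee
with highest weight vector $1$. We regard $V:=V_{s_1}\otimes\cdots\otimes V_{s_M}$ as a space of polynomials in $\by=(y_1,\ldots,y_M)$, and we let $\Gamma_{jk}:=e_jf_k+f_je_k+\frac12h_jh_k$. If $B$ is a set of indices, then on each summand $V_t$ of $\bigotimes_{j\in B}V_{s_j}$, the Casimir element gives
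\be\label{casimir}\sum_{j<k;\ j,k\in B}\Gamma_{jk}=\frac14\Big(t(t+2)-\sum_{j\in B}s_j(s_j+2)\Big).\ee
A \emph{flat section} for $\vs$ is a solution $\Phi:\Omega_0^M\to V$ of
\be\label{kz}\partial_j\Phi=\Bigg(e_j+a\sum_{k\neq j}\frac{\Gamma_{jk}}{x_j-x_k}\Bigg)\Phi,\qquad j\in\{1,\ldots,M\}.\ee
These equations are compatible, because the KZ equations are and $[\Gamma_{jk},e_j+e_k]=0$. Hence flat sections are analytic, and evaluation at any one point identifies them with $V$. We write $\Phi^{(m)}$ for the part of $\Phi$ of degree $m$ in $\by$. Since $\Gamma_{jk}$ preserves this degree, (\ref{kz}) says that
\be\label{graded}e_j\Phi^{(m+1)}=\Bigg(\partial_j-a\sum_{k\neq j}\frac{\Gamma_{jk}}{x_j-x_k}\Bigg)\Phi^{(m)}.\ee

\begin{lem}\label{kzlem}The map $\Phi\mapsto F:=\Phi|_{\by=0}$ is an isomorphism from the space of flat sections onto $\mathcal{B}_\vs$.\end{lem}

\begin{proof}
First, we show that $\mathcal{D}_jF=0$. We fix $j$, and we write $s:=s_j$ and $z_k:=x_k-x_j$. Sums over $k$ and $l$ omit $j$. We let $\phi$ and $\phi_k$ be the $V_s$-valued functions obtained from $\Phi$ and $e_k\Phi$ by setting all $y_l$ with $l\neq j$ to zero. With $e,f,h$ acting on $V_s$, and with the nilpotent operator $w:=af$, (\ref{kz}) gives
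\be\partial_j\phi=e\phi-\sum_kX_k,\qquad\partial_k\phi=\phi_k+X_k+b_k\phi,\qquad X_k:=\frac{w\phi_k+\frac12as_kh\phi}{z_k},\qquad b_k:=\frac a2\sum_{l\neq k}\frac{s_ks_l}{z_k-z_l}.\ee
Multiplying the second equation by $w$ gives $(z_k+w)X_k=w(\partial_k-b_k)\phi+\frac12as_kh\phi$. Therefore,
\be\label{phieq}\partial_j\phi=e\phi-\gamma h\phi-\sum_k\frac w{z_k+w}(\partial_k-b_k)\phi,\qquad\gamma:=\frac a2\sum_k\frac{s_k}{z_k+w}.\ee
Now we write $\phi=g\chi$ with $g:=\prod_k(1+w/z_k)^{s_k/2}$, a polynomial in $f$ with constant term one. With primes denoting derivatives in $f$, we have $g'=\gamma g$, $[e,g]=g'h-g''f$, and $[h,g]=-2fg'$. Hence $g^{-1}(e-\gamma h)g=e+f(\gamma^2-\gamma')$. Using also $\partial_jg=-\sum_k\partial_kg$, we turn (\ref{phieq}) into
\be\partial_j\chi=e\chi-\sum_k\frac w{z_k+w}\partial_k\chi+\Bigg[f(\gamma^2-\gamma')+\sum_k\frac{z_k\,\partial_k\log g}{z_k+w}+\sum_k\frac{wb_k}{z_k+w}\Bigg]\chi.\ee
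The last sum in the bracket equals $-\frac12aw\sum_{k<l}s_ks_l/[(z_k+w)(z_l+w)]$, and it cancels the cross terms of $f\gamma^2$. The remaining terms add up to
\be w\sum_k\frac{as_k^2/4+as_k/2-s_k/2}{(z_k+w)^2}=w\sum_k\frac{\theta_{s_k}}{(z_k+w)^2}.\ee
After expanding in powers of $w$, we therefore have
\be e\chi=\sum_{m\geq1}(-af)^{m-1}\mathcal{L}^{(j)}_{-m}\chi.\ee
We write $\chi=\sum_{r=0}^s\chi_r\,f^r1$, so that $\chi_0=F$. Because $ef^r1=r(s+1-r)f^{r-1}1$, we find
\be r(s+1-r)\chi_r=\sum_{m=1}^r(-a)^{m-1}\mathcal{L}^{(j)}_{-m}\chi_{r-m},\qquad r\in\{1,\ldots,s+1\},\ee
where the left side is zero for $r=s+1$. Solving the first $s$ equations and substituting into the last gives $\mathcal{D}_jF=0$.

The map is injective, because (\ref{graded}) determines $\Phi^{(m+1)}$ from $\Phi^{(m)}$. It remains to show that $\dim\mathcal{B}_\vs\leq\dim V$. Each $\mathcal{D}_j$ equals $\partial_j^{s_j+1}$ plus terms of lower total order. By induction on the order, every derivative of $F\in\mathcal{B}_\vs$ is a combination, with analytic coefficients independent of $F$, of the $\dim V$ derivatives $\partial^\alpha F$ with $0\leq\alpha_j\leq s_j$. The vector $Y$ of these derivatives thus obeys equations $\partial_jY=A_j(\bx)Y$ for all $j$. These raise local Sobolev regularity indefinitely, so $Y$ is smooth, and they determine $Y$ from its value at one point.
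\end{proof}

\begin{lem}\label{growthlem}Every $F\in\mathcal{S}_\vs$ is analytic and obeys (\ref{powerlaw}), and $\dim\mathcal{S}_\vs$ is unchanged by permuting the entries of $\vs$.\end{lem}

\begin{proof}
Analyticity follows from lemma \ref{kzlem}. Flat sections continue analytically along every path in $\mathbb{C}^M$ that avoids the hyperplanes $x_j=x_k$, and the Ward identities persist. Continuing to another real ordering of the points proves the last claim.

For the bound, we may take $x_1=0$ and use the gaps $d_i:=x_{i+1}-x_i$ as coordinates. We let $\rho:=1+x_M-x_1$ and $Z:=\sum_m\rho^m\Phi^{(m)}$. Then
\be\frac{\partial Z}{\partial d_i}=\Bigg(\frac1\rho\sum_{j>i}e_j+\frac1\rho\sum_jy_j\partial_{y_j}+a\sum_{k\leq i<j}\frac{\Gamma_{jk}}{x_j-x_k}\Bigg)Z.\ee
All denominators are at least $d_i$, so $\|\partial Z/\partial\log d_i\|\leq p\|Z\|$ for a constant $p$. Gr\"onwall's inequality gives $\|Z\|\leq C\prod_i\max\{d_i,1/d_i\}^p$, and $F=Z|_{\by=0}$.
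\end{proof}

\subsection{The Ward identities}\label{wardsec}

We let $E:=\sum_je_j$ and $E_1:=\sum_jx_je_j$. The kernel of $E$ on $V$ is $\bigoplus_{t\geq0}H_t$, where $H_t$ is the space of highest weight vectors of weight $t$. It has dimension $m_t(\vs)$, its elements have degree $(|\vs|-t)/2$ in $\by$, and $E_1H_t\subset H_{t+2}$. For $\lambda\in\mathbb{C}$, we let
\be\mathcal{T}_\lambda(\vs):=\{F\in\mathcal{B}_\vs\,|\,W_0F=0,\ W_1F=\lambda F\}.\ee

\begin{lem}\label{Tlem}The operators $W_0$ and $W_1$ preserve $\mathcal{B}_\vs$. For any fixed $\bx\in\Omega_0^M$, we have $F\in\mathcal{T}_\lambda(\vs)$ if and only if $\Phi(\bx)=\sum_{t\geq0}u_t$ with $u_t\in H_t$ and
\be\label{triangular}(\theta_t-\lambda)u_t+E_1u_{t-2}=0\quad\text{for all $t\geq0$},\qquad u_{-1}=u_{-2}=0.\ee
Hence $F$ is determined by the components $u_t$ with $\theta_t=\lambda$. If only one $t\in\{0,\ldots,|\vs|\}$ has $\theta_t=\lambda$, then that component is arbitrary, and $\dim\mathcal{T}_\lambda(\vs)=m_t(\vs)$.\end{lem}

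\begin{proof}
The system (\ref{kz}) is invariant under translations of $\bx$ and under simultaneous dilations of $\bx$ and $\by$. Therefore $W_0\Phi$ and $(W_1+\sum_jy_j\partial_{y_j})\Phi$ are flat sections, and they correspond to $W_0F$ and $W_1F$. By (\ref{kz}), they equal $E\Phi$ and $(E_1+K)\Phi$ respectively, where
\be K:=a\sum_{j<k}\Gamma_{jk}+\sum_jy_j\partial_{y_j}+\sum_j\theta_{s_j}.\ee
By (\ref{theta}) and (\ref{casimir}), $K$ acts on $H_t$ as the scalar $\theta_t$. A flat section is zero if it vanishes at one point, so (\ref{triangular}) follows. The last two claims follow by solving (\ref{triangular}) in order of increasing $t$.
\end{proof}

\begin{lem}\label{Wlem}The operator $W_2$ maps $\mathcal{T}_0(\vs)$ into $\mathcal{T}_1(\vs)$.\end{lem}

\begin{proof}
We let $F\in\mathcal{T}_0(\vs)$. The relations $[W_0,W_2]=2W_1$ and $[W_1,W_2]=W_2$ give $W_0W_2F=0$ and $W_1W_2F=W_2F$. It remains to show that $\mathcal{D}_jW_2F=0$. The operators
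\be L_m:=-\sum_{k\neq j}\big((x_k-x_j)^{m+1}\partial_k+(m+1)\theta_{s_k}(x_k-x_j)^m\big)\ee
satisfy $[L_m,L_n]=(m-n)L_{m+n}$. For $m<0$, they preserve translation-invariant functions and agree on them with $\mathcal{L}^{(j)}_m$. Also, $L_0F=\theta_{s_j}F$ and $L_1F=-W_2F$.

We let $D$ be the expression (\ref{bsa}) written in the $L_m$. The result of \cite{bsa,bdiz} is that $D$ creates a singular vector in the Virasoro Verma module of weight $\theta_{s_j}$ and central charge $(6-\kappa)(3\kappa-8)/2\kappa$. In particular, $L_1$ annihilates this vector. Commuting $L_1$ through $D$ involves no central term, so this means that $L_1D=DL_1+D'(L_0-\theta_{s_j})$ for some polynomial $D'$ in the negative modes. Applying this identity to $F$ gives $DW_2F=0$.
\end{proof}

Next, we send $x_1$ to infinity.

\begin{lem}\label{inftylem}Suppose that $M\geq2$, $\vs=(s_1,\vs')$, and $F\in\mathcal{S}_\vs$. Then $\tilde F:=\lim_{x_1\to-\infty}|x_1|^{2\theta_{s_1}}F$ exists and belongs to $\mathcal{T}_{\theta_{s_1}}(\vs')$, and
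\be\label{inversion}F(\bx)=\prod_{j\geq2}(x_j-x_1)^{-2\theta_{s_j}}\,\tilde F\left(\frac1{x_1-x_2},\ldots,\frac1{x_1-x_M}\right).\ee
In particular, the map $F\mapsto\tilde F$ is injective.\end{lem}

\begin{proof}
Integrating the Ward identities gives, for all real $b\notin[x_1,x_M]$,
\be\label{mobius}F(\bx)=\prod_j|b-x_j|^{-2\theta_{s_j}}\,F\left(\frac1{b-x_1},\ldots,\frac1{b-x_M}\right).\ee
Taking $b>x_M$, we see that $|x_1|^{2\theta_{s_1}}F$ is analytic in $(\tau,x_2,\ldots,x_M)$ up to $\tau=0$, where $\tau:=-1/x_1$. After conjugation by $|x_1|^{2\theta_{s_1}}$, the $k=1$ terms of $W_0$ and of $\mathcal{L}^{(j)}_{-m}$ with $j\geq2$ become $\tau$ times operators with analytic coefficients. The $k=1$ term of $W_1$ becomes $-\tau\partial_\tau-\theta_{s_1}$. Setting $\tau=0$ thus shows that $\tilde F\in\mathcal{T}_{\theta_{s_1}}(\vs')$. Finally, sending $b\uparrow x_1$ in (\ref{mobius}) gives (\ref{inversion}).
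\end{proof}

\subsection{Collapsing intervals}\label{collapse}

We fix a partition of $\{1,\ldots,M\}$ into blocks of consecutive indices. For each block $B$, we let $z_B$ be its first coordinate, and we let $\xi_j:=x_j-z_B$ for its other indices $j$. The stratum is then $\{\xi=0\}$. We choose an irreducible summand $V_{\hat s_B}$ of $\bigotimes_{j\in B}V_{s_j}$ for each block, and we let $\hat V\subset V$ be the tensor product of these summands and $\hat\vs:=(\hat s_B)_B$. We assume that $a\Gamma_{jk}$ acts on $\hat V$ as a scalar $\mu_{jk}$ whenever $j$ and $k$ share a block. With $j<k$ running over such pairs, we define
\be R:=\sum(a\Gamma_{jk}-\mu_{jk}),\qquad\Pi:=\prod(x_k-x_j)^{\mu_{jk}}.\ee

\begin{lem}\label{froblem}Suppose that $\ker R=\hat V$ and that no positive integer is an eigenvalue of $R$. Then $\Phi\mapsto(\Phi/\Pi)|_{\xi=0}$ is an isomorphism from the space of flat sections $\Phi$ for which $\Phi/\Pi$ extends holomorphically near the stratum onto the space of flat sections for $\hat\vs$.\end{lem}

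\begin{proof}
We write the equations for $Y:=\Phi/\Pi$ as $\nabla_jY=0$, with commuting operators $\nabla_j=\partial_j-\cdots$. The operator $\nabla_B:=\sum_{j\in B}\nabla_j$ has holomorphic coefficients near the stratum. At $\xi=0$, it preserves $\hat V$-valued functions and acts on them as in (\ref{kz}) for $\hat\vs$. Also,
\be\nabla_{\rm rad}:=\sum_j\xi_j\nabla_j=\sum_j\xi_j\partial_{\xi_j}-R-A(\xi,z),\ee
where $A$ is holomorphic and $A(0,z)=0$. We expand $Y=\sum_{n\geq0}Y_n$ and $A=\sum_{n\geq1}A_n$ in terms homogeneous in $\xi$. Then $\nabla_{\rm rad}Y=0$ reads
\be\label{frobrec}(n-R)Y_n=\sum_{i=1}^nA_iY_{n-i}.\ee
So a holomorphic solution has $Y_0\in\hat V$ and is determined by $Y_0$. The equations $\nabla_BY=0$ show that $Y_0$ is flat for $\hat\vs$.

Conversely, given such a $Y_0$, we define $Y$ by (\ref{frobrec}). The series converges for small $\xi$, locally uniformly in $z$, by the usual majorant argument for a Fuchsian equation. The function $\nabla_BY$ is holomorphic, is annihilated by $\nabla_{\rm rad}$, and vanishes at $\xi=0$, so it is zero.

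For each coordinate $\xi_j$, the function $\nabla_jY$ is annihilated by $\nabla_{\rm rad}+1$. It is a series of homogeneous rational functions of $\xi$ of degrees $n\geq-1$. The term of degree $-1$ vanishes because each $a\Gamma_{jk}-\mu_{jk}$ annihilates $Y_0$. A lowest nonzero term of degree $n\geq0$ would be annihilated by $n+1-R$, which is invertible. Hence $\nabla_jY=0$ too, and $\Pi Y$ continues to a flat section on $\Omega_0^M$.
\end{proof}

By (\ref{casimir}), lemma \ref{froblem} applies to the \emph{top summands} $\hat s_B=\sum_{j\in B}s_j$, with $\mu_{jk}=as_js_k/2$, whenever $\kappa$ is not a negative rational number. Indeed, off $\hat V$, the eigenvalues of $R$ are then $-a$ times positive integers.

The next lemma carries the Ward identities through a collapse in both directions.

\begin{lem}\label{transferlem}Suppose that $\mathcal{C}$ is a vector space of functions on $\Omega_0^M$ that is stable under $W_0$, $W_1$, and $W_2$. Suppose that $\pi$ is a linear map on $\mathcal{C}$ that intertwines the Ward operators for $\vs$ with those for $\hat\vs$ and maps $\mathcal{C}\cap\mathcal{B}_\vs$ bijectively onto $\mathcal{B}_{\hat\vs}$. Then $\pi$ maps $\mathcal{C}\cap\mathcal{S}_\vs$ bijectively onto $\mathcal{S}_{\hat\vs}$.\end{lem}

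\begin{proof}
Clearly $\pi(\mathcal{C}\cap\mathcal{S}_\vs)\subset\mathcal{S}_{\hat\vs}$. Conversely, we let $F\in\mathcal{C}\cap\mathcal{B}_\vs$ with $\pi F\in\mathcal{S}_{\hat\vs}$. By lemma \ref{Tlem}, $W_0F$ and $W_1F$ lie in $\mathcal{C}\cap\mathcal{B}_\vs$. Since $\pi$ annihilates them, they are zero. Now $W_2F\in\mathcal{C}\cap\mathcal{B}_\vs$ by lemma \ref{Wlem}, and it is zero for the same reason.
\end{proof}

We first apply these lemmas to a single interval. (See \cite{dub2} for fusion of null-state equations in a different setting.)

\begin{lem}\label{fusionlem}Suppose that $s\geq1$ and $a(s+1)\notin\mathbb{Z}$. Then for every list $\vs'$, possibly empty,
\be\label{fusion}\dim\mathcal{S}_{(s,1,\vs')}=\dim\mathcal{S}_{(s+1,\vs')}+\dim\mathcal{S}_{(s-1,\vs')}.\ee\end{lem}

\begin{proof}
We let $\vs:=(s,1,\vs')$, $x_1=z$, and $x_2=z+\delta$. On $V_{s\pm1}\subset V_s\otimes V_1$, the operator $a\Gamma_{12}$ acts as $\mu_+:=as/2$ and $\mu_-:=-a(s+2)/2$ respectively. These differ by $a(s+1)\notin\mathbb{Z}$, so lemma \ref{froblem} applies to both summands. By a dimension count, every flat section is uniquely $\Phi_++\Phi_-$, where $\Phi_\pm=\delta^{\mu_\pm}(\hat\Phi_\pm+O(\delta))$, the bracket is holomorphic in $\delta$, and $\hat\Phi_\pm$ is an arbitrary flat section for $(s\pm1,\vs')$.

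We let $F_\pm$ and $\hat F_\pm$ be the corresponding scalar solutions. Then $F_+=\delta^{\mu_+}(\hat F_++O(\delta))$. The highest weight vector of $V_{s-1}$ is $y_2-y_1$, so $\hat\Phi_-$ equals $(y_2-y_1)\hat F_-$ plus terms of higher degree in $\by$. Hence $F_-=\delta^{\mu_-+1}(F_1+O(\delta))$ for some $F_1$. Equation (\ref{kz}) with $j=2$ at $\by=0$ gives $(\mu_-+1)F_1=\hat F_-+\mu_+F_1$, so $F_1=\hat F_-/(1-a(s+1))$.

The exponents $\nu_+:=\mu_+$ and $\nu_-:=\mu_-+1$ satisfy $\nu_\pm=\theta_{s\pm1}-\theta_s-\theta_1$. We let $\mathcal{C}_\pm$ be the space of analytic functions $F$ for which $\delta^{-\nu_\pm}F$ extends analytically across the first wall, and we let $\pi_\pm F$ be the value of this extension on the wall. Because
\be x_1^m\partial_1+x_2^m\partial_2=z^m\partial_z+\big(mz^{m-1}+O(\delta)\big)\delta\partial_\delta,\ee
the $W_m$ preserve $\mathcal{C}_\pm$, and $\pi_\pm$ intertwines them with the Ward operators for $(s\pm1,\vs')$. Since $\mathcal{C}_+\cap\mathcal{C}_-=\{0\}$, the space $\mathcal{S}_\vs$ is the direct sum of its intersections with $\mathcal{C}_+$ and $\mathcal{C}_-$. Lemma \ref{transferlem} now gives (\ref{fusion}).
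\end{proof}

For the rest of this section, $\vs=(1^n)$. Then $\Gamma_{jk}=P_{jk}-\frac12$, where $P_{jk}$ exchanges $y_j$ and $y_k$. The function $\Psi:=\Phi/\Delta_\vs$ satisfies
\be\label{psi}\partial_j\Psi=\Bigg(e_j+a\sum_{k\neq j}\frac{P_{jk}-1}{x_j-x_k}\Bigg)\Psi,\qquad\Psi|_{\by=0}=G.\ee
Permutations act on $\Psi$ by permuting $\bx$ and $\by$ simultaneously, and they preserve (\ref{psi}). For $I\subset\{1,\ldots,n-1\}$, we let $\mathfrak{S}_I$ be the group of permutations that preserve each block. We let $D_I\subset\mathbb{C}^n$ be the convex set on which ${\rm Re}\,x_j<{\rm Re}\,x_k$ whenever the block of $j$ precedes that of $k$.

\begin{lem}\label{twoleglem}Suppose that $F\in\mathcal{B}_{(1^n)}$ and $I\subset\{1,\ldots,n-1\}$.
\begin{enumerate}
\item If $(x_j,x_{j+1})$ is a two-leg interval of $F$ for every $j\in I$, then $\Psi$ extends to an $\mathfrak{S}_I$-invariant holomorphic function on $D_I$.
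\item If $\kappa$ is not a negative rational number and $\Psi$ extends holomorphically near the stratum of $I$, then the extension is $\mathfrak{S}_I$-invariant. Hence $(x_j,x_{j+1})$ is a two-leg interval of $F$ for every $j\in I$.
\end{enumerate}\end{lem}

\begin{proof}
For item 1, we first work near the point of the $j$th wall given by definition \ref{twolegdefn}. We suppose that $\Psi^{(m)}$ is holomorphic there and invariant under the transposition $(j,j+1)$, as is true for $m=0$. Then $(P_{j,j+1}-1)\Psi^{(m)}$ vanishes on $x_j=x_{j+1}$. So the right side of
\be(m+1)\Psi^{(m+1)}=\sum_ky_k\Bigg(\partial_k-a\sum_{l\neq k}\frac{P_{kl}-1}{x_k-x_l}\Bigg)\Psi^{(m)}\ee
is holomorphic and invariant. By induction, so is $\Psi$.

Now we let $D_I^\circ$ be $D_I$ with all hyperplanes $x_j=x_k$ removed. The fundamental group of $D_I^\circ/\mathfrak{S}_I$ is the product of the braid groups of the blocks, and it is generated by half-turns about the walls $j\in I$. By the previous paragraph, each generator fixes $\Psi$. So $\Psi$ extends to a single-valued invariant function on $D_I^\circ$.

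For $j\in I$, the points of $D_I\cap\{x_j=x_{j+1}\}$ that lie on no other hyperplane form a connected set. The negative Laurent coefficients of $\Psi$ in $x_{j+1}-x_j$ are holomorphic on this set and vanish on an open part of it, so they vanish on all of it. By invariance, the same holds for every hyperplane that meets $D_I$. The remaining singular set has codimension at least two and is therefore removable.

For item 2, we apply lemma \ref{froblem} to the top summands, noting that $\Delta_\vs/\Pi$ is holomorphic and nonzero near the stratum. The group $\mathfrak{S}_I$ fixes the stratum and $\hat V$ pointwise. So $\Psi$ and its image under any element of $\mathfrak{S}_I$ agree on the stratum, and hence they are equal.
\end{proof}

Finally, we compare definition \ref{twolegdefn} with the definition in \cite{fk2}.

\begin{lem}\label{oldlem}Suppose that $\kappa>0$ and $F\in\mathcal{B}_{(1^n)}$, and let $\delta:=x_{j+1}-x_j$. Then $(x_j,x_{j+1})$ is a two-leg interval of $F$ if and only if $\delta^{8/\kappa}\partial_{j+1}G\to0$ as $\delta\downarrow0$ at every point of the wall. If $\kappa<8$, then this is equivalent to (\ref{fklim}).\end{lem}

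\begin{proof}
With the other coordinates fixed, (\ref{psi}) is a Fuchsian equation in $\delta$ with residue $a(P_{j,j+1}-1)$. This residue acts as $0$ on vectors symmetric in $y_j,y_{j+1}$ and as $-2a<0$ on antisymmetric vectors. By the standard normal form \cite{iy},
\be\Psi=H(\delta)\big(\delta^{-2a}\psi+\psi'+(\log\delta)\,J\psi\big),\ee
where $H$ is holomorphic with $H(0)=1$, $\psi$ is antisymmetric, $\psi'$ is symmetric, and $J$ is a linear map. Thus $\delta^{2a}\Psi\to\psi$, and $\Psi$ is holomorphic in $\delta$ if and only if $\psi=0$.

The equations for the derivatives of $\Psi$ along the wall have holomorphic coefficients at $\delta=0$. They have two consequences. First, if $\psi=0$, then $\Psi$ is jointly holomorphic near the wall. Second, $\psi/(y_{j+1}-y_j)$ is a nonvanishing scalar factor times a flat section for the list in which the $j$th and $(j+1)$th entries are replaced by one zero. By lemma \ref{kzlem}, $\psi$ vanishes identically if and only if $q:=(e_{j+1}\psi)|_{\by=0}$ does. So by lemma \ref{twoleglem}, the interval is a two-leg interval if and only if $q\equiv0$.

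Now (\ref{psi}) gives $\partial_{j+1}G=(e_{j+1}\Psi)|_{\by=0}$, so $\delta^{2a}\partial_{j+1}G\to q$. This proves the first claim. If $\kappa<8$, then $2a>1$, and integration gives $\delta^{2a-1}G\to q/(1-2a)$. Since $2\theta_1+2/\kappa=2a-1$, the limit in (\ref{fklim}) is $q$ times a nonvanishing factor.
\end{proof}

\section{Proofs of theorems \ref{vanishing}--\ref{patterns}}\label{proofs}

\begin{proof}[Proof of theorem \ref{dimension}]
By lemma \ref{growthlem}, only (\ref{dimformula}) and its consequence for $\mathcal{S}_N$ remain. We let $\epsilon(\vs):=\dim\mathcal{S}_\vs-m_0(\vs)$, a symmetric function of the entries. If $s_j=0$, then $\mathcal{D}_j=\partial_j$ and $\theta_{s_j}=0$, so we may delete zero entries without changing $\epsilon$. For $M=1$, the only possible solutions are the constants, and they occur exactly when $\theta_{s_1}=0$. Hence
\be\label{onepoint}\epsilon((s))=\begin{cases}1,&s=s^*>0,\\0,&\text{otherwise}.\end{cases}\ee

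\emph{Step 1: $\epsilon(\vs)\geq0$.} For all but finitely many $\kappa$, no $\theta_t$ with $1\leq t\leq|\vs|$ equals zero or one. For these $\kappa$, lemma \ref{Tlem} gives $\dim\mathcal{T}_0(\vs)=m_0(\vs)$ and $\mathcal{T}_1(\vs)=\{0\}$. Lemma \ref{Wlem} then gives $\mathcal{S}_\vs=\mathcal{T}_0(\vs)$, so $\epsilon(\vs)=0$.

For general $\kappa$, we fix $\bx$. By (\ref{kz}), every derivative of $W_mF$ at $\bx$ is a linear functional of $\Phi(\bx)\in V$ that depends polynomially on $a$. By analyticity, $\mathcal{S}_\vs$ is the common kernel of these functionals. Their rank at any value of $a$ is at most their generic rank, so $\dim\mathcal{S}_\vs\geq m_0(\vs)$.

\emph{Step 2: boundary conditions.} We claim that
\be\label{bc}\epsilon(\vs)=0\quad\text{if, for some $j$, either $s^*-s_j$ is not a nonnegative integer or $s^*-s_j=s_j$.}\ee
For $M=1$, this follows from (\ref{onepoint}). Otherwise, we may take $j=1$ and $\vs=(s_1,\vs')$. By (\ref{diff}), the only integer $t\geq0$ with $\theta_t=\theta_{s_1}$ is $t=s_1$. Lemmas \ref{Tlem} and \ref{inftylem} give $\dim\mathcal{S}_\vs\leq m_{s_1}(\vs')=m_0(\vs)$, and step 1 finishes the claim.

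This proves (\ref{dimformula}) unless $s^*$ is a positive integer, that is, unless $\kappa\in\{6,8,10,\ldots\}$. From now on, we therefore have one of two cases:
\be\text{(A)}\quad\kappa=2\ell,\ \ \ell\geq3\text{ odd},\ \ s^*=\ell-2;\qquad\qquad\text{(B)}\quad\kappa=4\ell,\ \ \ell\geq2,\ \ s^*=2\ell-2.\ee
In both, $a(s+1)\in\mathbb{Z}$ if and only if $\ell$ divides $s+1$.

\emph{Step 3: the recursion.} We define linear functionals $\omega_s$ on $\mathbb{Z}[X]$ by $\omega_s(X^r):=\epsilon(s,1^r)$ for $s\geq0$, and we set $\omega_{-1}:=0$. The numbers $m_0$ obey (\ref{fusion}) by (\ref{mult}), so $\epsilon$ obeys it too whenever $\ell\nmid s+1$. Together with the deletion of zero entries, this gives
\be\label{rec}\omega_s(XQ)=\omega_{s+1}(Q)+\omega_{s-1}(Q)\qquad\text{if $s\geq0$ and $\ell\nmid s+1$}.\ee
Using the same recursion to reduce each of the other entries to ones, we find
\be\label{product}\epsilon(s,s_2,\ldots,s_M)=\omega_s(U_{s_2}\cdots U_{s_M})\qquad\text{if $s_2,\ldots,s_M\leq\ell-2$}.\ee

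By (\ref{bc}), $\omega_{s^*+1}=0$. Applying (\ref{rec}) with $s=s^*,s^*-1,\ldots,s^*-\ell+2$ in turn gives
\be\label{down}\omega_{s^*-t}(Q)=\omega_{s^*}(U_tQ),\qquad0\leq t\leq\ell-1.\ee
For $t=\ell-1$, the left side is zero. Indeed, it is $\omega_{-1}$ in case (A), and it is $\omega_{s^*/2}$ in case (B), which vanishes by (\ref{bc}). So $\omega_{s^*}$ descends to $\mathbb{Z}[X]/(U_{\ell-1})$. Taking $Q=1$ in (\ref{down}) and using (\ref{onepoint}), we find $\omega_{s^*}(U_t)=\delta_{t,0}$ for $0\leq t\leq\ell-2$. Hence $\omega_{s^*}$ extracts the coefficient of $U_0$, and (\ref{product}, \ref{down}) give
\be\label{main}\epsilon(\vs)=v_\ell(s^*-s_1,s_2,\ldots,s_M)\qquad\text{if $0\leq s^*-s_1\leq\ell-2$ and $s_2,\ldots,s_M\leq\ell-2$}.\ee

We now take $s_1$ to be a largest entry. If $s_1>s^*$, then $\epsilon(\vs)$ and the Verlinde number in (\ref{dimformula}) both vanish. With (\ref{main}), this completes case (A).

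\emph{Step 4: the rest of case (B).} In each remaining situation, the Verlinde number is zero by definition, so we must show that $\epsilon(\vs)=0$.

If $s_1=\ell-1=s^*/2$, then (\ref{bc}) applies.

If $s_1\leq\ell-2$, then we run (\ref{rec}) upward from $s=0$ to get $\omega_t(Q)=\omega_0(U_tQ)$ for $0\leq t\leq\ell-1$. Since $\omega_{\ell-1}=0$, the functional $\omega_0$ descends to $\mathbb{Z}[X]/(U_{\ell-1})$. By (\ref{onepoint}), it vanishes on $U_0,\ldots,U_{\ell-2}$. So $\omega_0=0$, hence $\omega_{s_1}=0$, and (\ref{product}) gives $\epsilon(\vs)=0$.

Last, we suppose that $\ell\leq s_1\leq s^*$ and that another entry, say $s_2$, is at least $\ell-1$. We let $t:=s^*-s_1$ and $r:=(s_1-t)/2=\ell-1-t\geq1$. We apply lemma \ref{Tlem} to $\mathcal{T}_{\theta_{s_1}}(s_2,\ldots,s_M)$ at a point with $x_2=0$. The only indices with weight $\theta_{s_1}$ are $t$ and $s_1$. By (\ref{triangular}), $u_{t+2i}$ is a nonzero multiple of $E_1^iu_t$ for $0\leq i<r$, and the equation with index $s_1$ then gives $E_1^ru_t=0$.

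This is the equation that describes conformal blocks of level $\ell-2$ in \cite{fsv}, and a standard argument from that theory forces $u_t=0$. Because $x_2=0$, the operators $E_1$, $\sum_{j\geq3}x_j^{-1}f_j$, and $\sum_{j\geq3}h_j$ form an $\mathfrak{sl}_2$ triple on $\bigotimes_{j\geq3}V_{s_j}$. The vector $u_t|_{y_2=0}$ in this module is annihilated by $E_1^r$ and has weight $t-s_2\leq-r$. As $E_1^r$ is injective on such weight spaces, $u_t|_{y_2=0}=0$. Finally, $Eu_t=0$ says that $u_t$ is invariant under translations of $\by$, so $u_t=0$.

Thus $u_{s_1}$ alone determines the solution. Lemma \ref{inftylem} gives $\dim\mathcal{S}_\vs\leq m_{s_1}(s_2,\ldots,s_M)=m_0(\vs)$, and $\epsilon(\vs)=0$ by step 1. This proves (\ref{dimformula}).

Because $U_s$ has the parity of $s$, the number $v_\ell$ vanishes on lists with odd sum. So in case (A), $\epsilon(\vs)=0$ whenever $|\vs|$ is even. In case (B), $s^*-1>\ell-2$, so $\epsilon(1^{2N})=0$. Hence $\dim\mathcal{S}_N=C_N$ for all $\kappa\neq0$.
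\end{proof}

\begin{proof}[Proof of theorem \ref{patterns}]
We let $\mathcal{C}$ be the space of analytic functions $F$ on $\Omega_0^{2N}$ for which $G$ extends to an $\mathfrak{S}_I$-invariant holomorphic function near the stratum, and we let $\pi F:=\Delta_{\hat\vs}\,G|_{\rm stratum}$. By lemma \ref{twoleglem}, the following are equivalent for $F\in\mathcal{B}_{(1^{2N})}$: $F$ lies in $\mathcal{C}$; all intervals indexed by $I$ are two-leg intervals; $\Psi$ is holomorphic near the stratum. In particular, $\mathcal{C}\cap\mathcal{S}_N=\mathcal{S}_N^I$. On the stratum, $\Delta_{(1^{2N})}/\Pi$ equals $\Delta_{\hat\vs}$. So lemmas \ref{kzlem} and \ref{froblem}, applied to the top summands, show that $\pi$ maps $\mathcal{C}\cap\mathcal{B}_{(1^{2N})}$ bijectively onto $\mathcal{B}_{\hat\vs}$.

For any list $\vs$, differentiating (\ref{Delta}) gives
\be\label{conjward}\Delta_\vs^{-1}W_m\Delta_\vs=\sum_k\big(x_k^m\partial_k+m\,c\,s_kx_k^{m-1}\big),\qquad c:=\frac{|\vs|+2}\kappa-\frac12,\qquad m\in\{0,1,2\}.\ee
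The constant $c$ is the same for $(1^{2N})$ and $\hat\vs$. Hence the $W_m$ preserve $\mathcal{C}$, and $\pi$ intertwines them with the Ward operators for $\hat\vs$. Lemma \ref{transferlem} gives the isomorphism.

If $\kappa\notin\{8,12,16,\ldots\}$, then $\dim\mathcal{S}_{\hat\vs}=m_0(\hat\vs)$ because $|\hat\vs|=2N$ is even. By the Clebsch--Gordan rule, this number is zero exactly when one block has more than $N$ elements.
\end{proof}

For negative rational $\kappa$, we need the following result. A polynomial $q(x_1,\ldots,x_n)$ is \emph{singular} for the parameter $a$ if
\be\label{dunkl}\partial_jq+a\sum_{k\neq j}\frac{q-(j,k)q}{x_j-x_k}=0\qquad\text{for all $j$}.\ee
We suppose that $a=-m/\ell$ with $m$ and $\ell$ coprime positive integers, and that $(\tau_1,\tau_2)$ is a partition of $n$ with $\tau_2\geq1$. Then the irreducible $\mathfrak{S}_n$ module labeled by $(\tau_1,\tau_2)$ occurs in the space of singular polynomials if and only if $\ell$ divides $\tau_1+1$ and $\tau_2<\ell$, and in this case it occurs exactly once. This is the two-row case of Dunkl's classification \cite{dunkl1,dunkl2}; see \cite{djo} for the absence of nonconstant singular polynomials when $\ell=1$. Polynomial solutions of the KZ equations with values in modules of the symmetric group are also studied in \cite{fv}.

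\begin{proof}[Proof of theorem \ref{vanishing}]
First, we suppose that $\kappa$ is not a negative rational number. By theorem \ref{patterns}, the space in question is isomorphic to $\mathcal{S}_{(1,2N-1)}$. We have $m_0(1,2N-1)=0$, and $v_\ell(s^*-2N+1,1)$ can be nonzero only if $s^*=2N$, that is, $\kappa=4(N+1)$. In that case, $\ell=N+1\geq3$ and $v_\ell(1,1)=1$, so theorem \ref{dimension} gives dimension one. The constant $\Psi=1$ solves (\ref{psi}), and $c=0$ in (\ref{conjward}). So $\Delta_{(1^{2N})}$ spans the space.

Now we suppose that $a=-m/\ell$ in lowest terms, with $m,\ell\geq1$, and we let $n:=2N-1$. By (\ref{diff}), the weights $\theta_t$ are distinct. Lemma \ref{Tlem} gives $\dim\mathcal{T}_{\theta_1}(1^n)=m_1(1^n)=C_N$. So by theorem \ref{dimension}, the injection $F\mapsto\tilde F$ of lemma \ref{inftylem} is a bijection from $\mathcal{S}_N$ onto $\mathcal{T}_{\theta_1}(1^n)$.

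With $\tilde G:=\tilde F/\Delta_{(1^n)}$, equation (\ref{inversion}) takes the form
\be G(\bx)=\prod_{j\geq2}(x_j-x_1)^\beta\;\tilde G\left(\frac1{x_1-x_2},\ldots,\frac1{x_1-x_{2N}}\right)\ee
for a single exponent $\beta$. Also, $\tilde G$ is translation invariant. Hence $F$ satisfies the hypothesis of the theorem if and only if all $n-1$ intervals are two-leg intervals of $\tilde F$.

We write the solution of (\ref{psi}) that corresponds to $\tilde F$ as $\Psi=u_1+u_3+\cdots+u_n$, with $u_t$ taking values in $H_t$. The component $u_1$ has the highest degree in $\by$, so it satisfies
\be\label{plainkz}\partial_ju_1=a\sum_{k\neq j}\frac{P_{jk}-1}{x_j-x_k}\,u_1.\ee
By lemma \ref{Tlem}, the value of $u_1$ at one point is arbitrary and determines $\tilde F$. So $\tilde F\mapsto u_1$ is a bijection onto the $H_1$-valued solutions of (\ref{plainkz}). These solutions are homogeneous by (\ref{casimir}).

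If all intervals are two-leg intervals of $\tilde F$, then $\Psi$ is entire and $\mathfrak{S}_n$-invariant by lemma \ref{twoleglem}. So $u_1$ is an invariant polynomial. Conversely, if $u_1$ is an invariant polynomial, then so is each $u_t=-E_1u_{t-2}/(\theta_t-\theta_1)$, and all intervals are two-leg intervals.

An invariant polynomial $u_1$ with values in $H_1$ is the same as an $\mathfrak{S}_n$-equivariant map $\varphi\mapsto\varphi\circ u_1$ from $H_1^*$ to the polynomials in $\bx$. Under this correspondence, (\ref{plainkz}) becomes (\ref{dunkl}). By Schur--Weyl duality, $H_1\cong H_1^*$ is the irreducible module labeled by $(N,N-1)$. The dimension that we seek is therefore the multiplicity of this module in the space of singular polynomials. It is one if $\ell$ divides $N+1$ and $\ell\geq N$, and it is zero otherwise. Because $N\geq2$, these two conditions mean that $\ell=N+1$, which is the second case of (\ref{exceptional}).
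\end{proof}

\section{Summary}

The vanishing result of \cite{fk2} needs neither a growth bound nor the restriction $\kappa\in(0,8)$. Theorem \ref{vanishing} shows that it holds for every nonzero complex $\kappa$ outside the set (\ref{exceptional}) and fails on that set. Its only positive exception is $\kappa=4(N+1)$, where $\theta_1=\theta_{2N-1}$. Theorem \ref{patterns} treats arbitrary sets of two-leg intervals. For $\kappa\in(0,8)$, for instance, any $N$ consecutive two-leg intervals force a solution to vanish, and $N-1$ do not.

Theorem \ref{dimension} gives the dimension of the full solution space for all leg numbers and all $\kappa\neq0$, including the rational values at which weights coincide. The count $m_0(\vs)$ predicted by the generic fusion rules can be exceeded only for $\kappa\in\{6,8,10,\ldots\}$, and the excess is a Verlinde number. For $2N$ one-leg operators there is never an excess, so the Catalan formula of \cite{fk3,chw} holds without exception.

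Two questions lie outside these results. For negative rational $\kappa$, we have treated only the set of intervals in theorem \ref{vanishing}, and we have not considered degenerate weights outside the first row of the Kac table.

\end{document}
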